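\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Tab}{\mathsf{T}}

\title{Directed $k$ Disjoint Shortest Paths:\\ A Short Proof by Counting Round Trips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{$k$ disjoint shortest paths problem}, each of $k$ terminal pairs has to be joined by a
shortest path, and no two of the paths may share a vertex.  Amiri recently solved the problem on
digraphs with positive lengths in time polynomial for fixed~$k$, with exponent $6k^2-4k-1$.
Lochet, Ramanujan and Saurabh gave a simpler proof of a quadratic exponent, written for unit
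lengths and with a larger constant.  We give a proof that is shorter than both, covers arbitrary
positive lengths, and yields the exponent $4k^2+2k-6$.  We cut the graph along balls around the
sources and count how often the paths cross a cut \emph{and come back}.  This number is bounded
directly by the triangle inequality.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of the \emph{$k$ disjoint shortest paths problem} ($k$-DSPP) consists of a digraph
$G=(V,A)$ with $n$ vertices and $m$ arcs, a positive real length $\ell(u,v)$ for every arc, and pairs
$(s_1,t_1),\dots,(s_k,t_k)$ formed by $2k$ distinct vertices.  A \emph{solution} is a tuple
$P_1,\dots,P_k$ of pairwise vertex-disjoint paths in which $P_i$ is a shortest path of $G$ from $s_i$
to~$t_i$.  We give a short, self-contained proof of the following.

\begin{theorem}[main theorem]\label{thm:main}
  Fix $k\ge2$.  There is a deterministic algorithm that finds a solution of a given instance of
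  $k$-DSPP, or reports that there is none, in time
  \[
    O(m)+f(k)\,n^{4k^2+2k-6},
  \]
  where $f$ depends only on $k$.  Its only operations on lengths are additions and comparisons, and
  for rational lengths its running time is polynomial in the size of the input.
\end{theorem}

Amiri~\cite[Theorem~1.1]{Ami26} proved this with the bound $O(m+n\log n)+f(k)\,n^{6k^2-4k-1}$.
His exponent exceeds ours by $2(k-1)(k-2)+1$, so Theorem~\ref{thm:main} implies his theorem for
every $k\ge2$.  Undirected graphs are included, as symmetric digraphs.

\paragraph{Closest work.}  The simplest earlier proof that we know of is due to Lochet, Ramanujan
and Saurabh~\cite{LRS26}.  They prove the bound $n^{O(k^2)}$ for unit lengths, remark that the
argument adapts to positive lengths, and sketch an improvement to $n^{O(k\log k)}$.  A state of their
main algorithm holds up to $10k^2$ arcs, which is too many for Amiri's explicit exponent.

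We keep the plan common to \cite{Ami26} and \cite{LRS26}: cut the vertex set recursively at
thresholds, find each threshold by averaging, bound the contribution of each surviving threshold
separately, and search through all cuts by dynamic programming.  Using plain distances from the
sources, looking at a path between its first and last visit to a region, and passing the bound for a
threshold down to smaller regions all appear in~\cite{LRS26}.  A table indexed by the ends of
subpaths appears in~\cite{Ami26}.

\paragraph{From crossings to round trips.}  Both papers embed the vertices in space, cut a box
across its longest side, and count all crossings of the cut.  A distance can drop by any amount along
one arc, so they first need a lemma that bounds the total variation of a coordinate along a path by
the size of the box (\cite[Lemma~4.4]{Ami26}, \cite[Lemma~5]{LRS26}).  Arcs with an end outside the
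box need further care: curves and a charging argument in~\cite{Ami26}, and a separate estimate for
two arcs of each path in~\cite{LRS26}.  We make three changes.
\begin{itemize}
  \item We count \emph{round trips} across a cut instead of crossings.  Every round trip contains an
    arc along which the distance rises, and a rise is at most the length of the arc.  Drops never
    have to be measured.  This removes the variation lemma and the treatment of the outer arcs, and
    it accounts for the smaller exponent.
  \item We cut the longest \emph{subpath} instead of the longest side.  Paths are then compared
    only with one another, so regions are just vertex sets and need no geometry.  Real lengths and
    infinite distances cause no extra work.
  \item Our recurrence joins paths one arc at a time, checking one distance equation.  It needs no
    shortest-path DAGs, no colors or labels, and no matching of two sides along a guessed set of
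    arcs.
\end{itemize}

\subsection{Previous work}

Without a condition on lengths, finding two disjoint paths in a digraph is NP-hard, whereas any fixed
number of pairs can be handled in polynomial time in acyclic digraphs.  Both results are due to
Fortune, Hopcroft and Wyllie~\cite{FHW80}.

\paragraph{Undirected graphs.}  The problem $k$-DSPP comes from Eilam-Tzoreff~\cite{ET98}, who solved
the undirected case $k=2$ and asked about other fixed values of~$k$.  For unit lengths,
Lochet~\cite{Loc21} obtained polynomial time for every fixed~$k$, and Bentert, Nichterlein, Renken
and Zschoche~\cite{BNRZ21} reduced the exponent to $O(k\cdot k!)$.

\paragraph{Directed graphs.}  B\'erczi and Kobayashi~\cite{BK17} solved the case $k=2$.  Larger $k$
was settled in November 2026 by \cite{Ami26}, by \cite{LRS26}, and by Cao, Qi and Wang~\cite{CQW26}.
The last of these algorithms is a sweep with a doubly exponential exponent.  Like ours, it extends and
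merges segments of the paths in single steps.

\paragraph{Random balls.}  An arc leaves a ball of uniformly random radius with probability at most
its length divided by the range of the radius.  This estimate is standard in region growing and in
directed low-diameter decompositions; see, for example, \cite{LR99,BFHL25}.

\subsection{Organization}

Section~\ref{sec:sketch} is an informal outline.  The proof consists of one definition and a count in
Section~\ref{sec:prelim}, the cut theorem in Section~\ref{sec:cut}, and the recurrence in
Section~\ref{sec:algorithm}.  It uses none of the results cited above.  Section~\ref{sec:remarks}
contains some remarks.

\section{The argument in brief}\label{sec:sketch}

Let $U$ be a set of vertices obtained by cutting along balls around the sources.  Trim each path of a
solution to its \emph{window}, the part between its first and last vertex in~$U$.  Cut the longest
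window at a random point by a ball around its own source.  This window makes no round trip across the
cut.  The other windows are no longer than it, so each makes fewer than one round trip on average.
Hence some cut has at most $k-2$ round trips.  As the recursion continues the windows shrink, so this
remains true.

Balls around one source are nested, so at most $2k$ of the earlier cuts are needed to describe~$U$.
A path that leaves $U$ and returns makes a round trip across one of them.  Thus the solution meets $U$
in at most $k+2k(k-2)$ subpaths, and a table can list all possible ends of these subpaths.

\section{Preliminaries}\label{sec:prelim}

Paths are directed and may consist of a single vertex.  We write $d(u,v)\in[0,\infty]$ for the distance
from $u$ to $v$ in~$G$, and \emph{shortest} always refers to the whole of~$G$.  We assume that $G$ has no
loops and no parallel arcs, since among parallel arcs it suffices to keep a shortest one.  Throughout,
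$k\ge2$ and
\[
  p=2k^2-4\ge k .
\]

\begin{definition}[regions]\label{def:region}
  A \emph{ball} is a set $\{v\in V: d(s_j,v)\le r\}$ with $1\le j\le k$ and $0\le r<\infty$.  A
  \emph{side} is a ball or the complement of a ball in~$V$.  A \emph{region} is the intersection of a
  family of sides; the empty family gives the region~$V$.
\end{definition}

The balls around one source form a chain of at most $n$ sets under inclusion, and so do their
complements.  In an intersection, only the smallest member from each of these $2k$ chains matters.
Hence \emph{every family of sides has a subfamily of at most $2k$ sides with the same intersection},
and there are at most $(n+1)^{2k}$ regions.

\section{The cut theorem}\label{sec:cut}

Fix a solution $P_1,\dots,P_k$, and let $U\subseteq V$.  A \emph{piece} of $U$ is a maximal subpath
of some $P_i$ with all its vertices in~$U$.  If $P_i$ meets $U$, the \emph{window} $W_i(U)$ is the
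subpath of $P_i$ from its first to its last vertex in~$U$.  An arc \emph{crosses} a set $X$ if exactly
one of its ends is in~$X$.  Let $c_i(U,X)$ be the number of arcs of $W_i(U)$ that cross~$X$, or $0$ if
$P_i$ misses~$U$.  The number of \emph{round trips} across $X$ is
\[
  \rho(U,X)=\sum_{i=1}^k\bigl\lfloor c_i(U,X)/2\bigr\rfloor .
\]

\begin{definition}[tame regions]\label{def:tame}
  A region $U$ is \emph{tame} if it is the intersection of a family of sides $X$ that all satisfy
  $\rho(U,X)\le k-2$.  In particular, $V$ is tame.
\end{definition}

\begin{theorem}[cut theorem]\label{thm:cut}
  Let $U$ be a tame region that contains at least two vertices of some~$P_i$.  Then there is a ball
  $B$ such that $U\cap B$ and $U\setminus B$ are non-empty tame regions with at most $p$ pieces in
  total.
\end{theorem}

\begin{proof}
  \emph{The ball.}  Let $W_j(U)$ be a window of greatest length $L$, leading from $a$ to~$b$.  By
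  assumption $L>0$.  Put $h(v)=d(s_j,v)$.  As $P_j$ is a shortest path from $s_j$, the function $h$
  increases along it, and $h(b)=h(a)+L$.  Choose $r$ uniformly at random from $[h(a),h(b))$ and let
  $B=\{v:h(v)\le r\}$.  Then $a\in U\cap B$ and $b\in U\setminus B$.  An arc $(u,v)$ leaves $B$ only if
  \[
    h(u)\le r<h(v)\le h(u)+\ell(u,v),
  \]
  which has probability at most $\ell(u,v)/L$.

  A window along which $h$ never decreases crosses $B$ at most once, so it contributes nothing to
  $\rho(U,B)$.  This applies to $W_j(U)$.  Any remaining window $W_i(U)$ has an arc along which $h$
  decreases.  That arc has positive length and never leaves~$B$, so the expected number of arcs of
  $W_i(U)$ that leave $B$ is strictly less than $\ell(W_i(U))/L\le1$.  The crossing arcs of a path
  alternately leave and enter~$B$, so at least $\lfloor c_i(U,B)/2\rfloor$ of them leave.  Therefore
  the expectation of the integer $\rho(U,B)$ is less than $k-1$, and we can fix $r$ so that
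  $\rho(U,B)\le k-2$.

  \emph{Tameness.}  Let $\mathcal X$ be a family of sides that shows $U$ to be tame; by
  Section~\ref{sec:prelim} we may take $|\mathcal X|\le2k$.  If $U'\subseteq U$, the windows of $U'$
  are subpaths of those of~$U$, so $\rho(U',X)\le\rho(U,X)$ for every~$X$.  Also
  $\rho(U,V\setminus B)=\rho(U,B)$.  Hence the families $\mathcal X\cup\{B\}$ and
  $\mathcal X\cup\{V\setminus B\}$ show that $U\cap B$ and $U\setminus B$ are tame.

  \emph{Pieces.}  The stretch of $P_i$ from the end of one piece of $U$ to the start of the next
  contains a vertex outside some $X\in\mathcal X$.  Both its ends are in~$X$, so at least two of its
  arcs cross~$X$.  These stretches are arc-disjoint and lie in the windows, so each $X$ accounts for
  at most $\rho(U,X)\le k-2$ of them.  Thus $U$ has at most $k+2k(k-2)=2k^2-3k$ pieces.  The pieces of
  $U\cap B$ and $U\setminus B$ arise from these by deleting the arcs that cross~$B$.  Each deletion
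  adds one piece, and there are at most $\sum_i c_i(U,B)\le k+2\rho(U,B)\le 3k-4$ deletions.  The
  total is at most $2k^2-4=p$.
\end{proof}

\section{The algorithm}\label{sec:algorithm}

\subsection{The table}

A \emph{request} is a multiset of at most $p$ ordered pairs of vertices; we write $+$ for the union
of multisets.  The table has a Boolean entry $\Tab(U,\Pi)$ for each region $U$ and each
request~$\Pi$.  The entry is true exactly if one of the following rules applies.
\begin{description}
  \item[Base.]  $\Pi=\{(v_1,v_1),\dots,(v_q,v_q)\}$ for distinct vertices $v_1,\dots,v_q\in U$, where
    $q\ge0$.
  \item[Split.]  $\Pi=\Pi'+\Pi''$, and there is a ball $B$ such that $U\cap B$ and $U\setminus B$ are
    non-empty and both $\Tab(U\cap B,\Pi')$ and $\Tab(U\setminus B,\Pi'')$ are true.
  \item[Join.]  $\Pi=\Pi'+\{(a,b)\}$ and $|\Pi|<p$, and there is an arc $(u,v)$ with
    \[
      d(a,u)+\ell(u,v)+d(v,b)=d(a,b)
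    \]
    such that $\Tab\bigl(U,\Pi'+\{(a,u),(v,b)\}\bigr)$ is true.
\end{description}
The rules refer only to smaller regions, or to the same region and a larger request.  So we can fill
the table by increasing $|U|$ and, for each $U$, by decreasing~$|\Pi|$.  The answer is
$\Tab(V,\Pi_0)$, where $\Pi_0=\{(s_1,t_1),\dots,(s_k,t_k)\}$.

\subsection{Correctness}

\begin{lemma}[soundness]\label{lem:sound}
  If $\Tab(U,\Pi)$ is true, then there are pairwise vertex-disjoint paths inside~$U$, one shortest
  $a$--$b$ path for each member $(a,b)$ of~$\Pi$.
\end{lemma}

\begin{proof}
  We use induction in the order of evaluation.  For Base, take one-vertex paths.  For Split, take
  the paths of both entries; they lie in disjoint subsets of~$U$.  For Join, connect the $a$--$u$ path
  to the $v$--$b$ path by the arc $(u,v)$.  This uses no new vertex and gives a path of length
  $d(a,b)$.
\end{proof}

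\begin{lemma}[completeness]\label{lem:complete}
  $\Tab(V,\Pi_0)$ is true whenever a solution exists.
\end{lemma}

\begin{proof}
  Fix a solution, and let $\Pi(U)$ consist of the pairs (first vertex, last vertex) of the pieces
  of~$U$.  We show by induction on $|U|$ that, for every tame region~$U$, $\Pi(U)$ is a request and
  $\Tab(U,\Pi(U))$ is true.  The lemma is the case $U=V$.

  If $U$ contains at most one vertex of each~$P_i$, then Base applies.  Otherwise take $B$ from
  Theorem~\ref{thm:cut}.  Then $\Pi(U\cap B)+\Pi(U\setminus B)$ is a request, and its entry at $U$ is
  true by induction and Split.  Now put back, one at a time, the arcs of the pieces of $U$ that
  cross~$B$.  Each of them merges two subpaths of some $P_i$ into a subpath of~$P_i$, which is a
  shortest path.  So Join applies at every step, and the last request obtained is $\Pi(U)$.
\end{proof}

\subsection{Running time and proof of the main theorem}

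\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, the answer $\Tab(V,\Pi_0)$ is correct.  Below,
  $O_k$ hides factors that depend only on~$k$.

  We discard loops and redundant parallel arcs in time $O(m+n^2)$ and compute all distances by the
  Floyd--Warshall algorithm in time $O(n^3)$.  The at most $kn$ balls are obtained by taking the
  finite distances $d(s_j,v)$ as radii.  We number the regions, using a trie of their characteristic
  vectors, and record the numbers of $U\cap B$ and $U\setminus B$ for every region $U$ and ball~$B$.
  This takes time $O_k(n^{2k+2})$.

  The table has $O_k(n^{2k+2p})$ entries.  For one entry, Split offers at most $2^pkn$ choices and Join
  at most $pn^2$, and each choice is checked in time $O_k(1)$.  So the table is filled in time
  \[
    O_k(n^{2k+2p+2})=O_k(n^{4k^2+2k-6}).
  \]

  To find the paths, we remember one successful choice for each true entry and follow the proof of
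  Lemma~\ref{lem:sound} from $(V,\Pi_0)$.  This visits fewer than $2n$ regions, because Split divides
  a region into two non-empty parts, and it uses Join at most $p$ times in each.

  Lengths occur only in the computation of the distances and balls and in the equation of Join.
  There they are only added and compared, and every finite number formed is a sum of at most $2n$ arc
  lengths.  For rational lengths these numbers have polynomially many bits.
\end{proof}

\section{Remarks and open problems}\label{sec:remarks}

\paragraph{What the proof uses.}  Positivity of the lengths is needed only for the choice of the ball
in Theorem~\ref{thm:cut}, where it gives $L>0$ and the strict inequality.  Some such assumption is
necessary unless P${}={}$NP, because the all-zero length function gives the unrestricted disjoint
paths problem~\cite{FHW80}.  The random radius, the windows and the notion of tameness occur only in
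the analysis.

\paragraph{The exponent.}  Our argument does not reach the exponent $O(k\log k)$ sketched
in~\cite{LRS26}.  The three rules are sound for every value of~$p$, and they can be evaluated in time
$O_k(n^{2k+2p+2})$.  We have shown that they are complete for $p=2k^2-4$.  What is the least $p$ for
which they are complete?

\section*{Declaration on the use of AI}

This note was written by Claude, an AI model.  Its proofs have not been formalized.

\end{document}
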